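\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Example,sibling=theorem]{example}
\declaretheorem[name=Conjecture,sibling=theorem]{conjecture}

\newcommand{\bool}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dand}{\mathrm{D}^{\land}}
\newcommand{\Rand}{\mathrm{R}^{\land}}
\newcommand{\Qand}{\mathrm{Q}^{\land}}
\newcommand{\Dcc}{\mathrm{D}^{\mathrm{cc}}}
\newcommand{\Qcc}{\mathrm{Q}^{\mathrm{cc}}}
\newcommand{\spar}{\mathrm{spar}}
\newcommand{\poly}{\mathrm{poly}}
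\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Quantum speedups with AND queries are at most polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{quantum AND-decision tree} accesses an input $x \in \bool^n$ by asking, in superposition, for the conjunctions of arbitrary subsets of its bits. Up to negation, this is the model of quantum group testing. We show that it gives at most a polynomial speedup for total functions: if $f$ can be computed with $T$ quantum AND queries, then it has a deterministic AND-decision tree of depth $O(T^8 \log^7 n)$. A bound of this kind was known for randomized algorithms, and it is false for quantum algorithms with parity queries. We also show that the exponent cannot be lowered below $14/3$, so it is larger than the exponent $4$ that governs ordinary queries.

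The main step is to prove that the polynomial computing $f$ has at most $2^{O(T^6 \log^6 n)}$ monomials. A total function with more monomials is already hard on inputs with few zeros, and on such inputs the states of the algorithm stay close to a space of small dimension.
\end{abstract}

\section{Introduction}

Quantum algorithms solve some promise problems with exponentially fewer queries than classical algorithms. For \emph{total} functions this cannot happen. This is the theorem of Beals, Buhrman, Cleve, Mosca and de Wolf~\cite{BBCMW}, and its sharp form is now known: deterministic query complexity is at most the fourth power of quantum query complexity~\cite{ABKRT}, and the exponent is optimal~\cite{ABBLSS}.

The theorem concerns algorithms that read single bits, and it need not survive a change in the way the input is accessed. With cut queries, graph connectivity has an exponential quantum speedup~\cite{LSZ}. In two-party communication, an exponential speedup for a total function was found recently~\cite{Gavinsky}. It is therefore natural to ask which kinds of queries allow a super-polynomial speedup without a promise. The two simplest extensions of the standard model allow the parity, or the conjunction, of any set of bits. Figure~\ref{fig:models} summarizes the answers for them.

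\begin{figure}[ht]
\centering
\begin{tabular}{l l l l}
\toprule
Queries & Upper bound & Separation & Reference\\
\midrule
Single bits & $\mathrm{D} = O(\mathrm{Q}^4)$ & $\mathrm{D} = \widetilde\Omega(\mathrm{Q}^4)$ & \cite{ABKRT,ABBLSS}\\
Parities & none & $\mathrm{D} = n$, $\mathrm{Q} = 1$ & \cite{BV}\\
Conjunctions & $\mathrm{D} = \widetilde O(\mathrm{Q}^8)$ & $\mathrm{D} = \widetilde\Omega(\mathrm{Q}^{14/3})$ & This paper\\
\bottomrule
\end{tabular}
\caption{Deterministic ($\mathrm{D}$) versus bounded-error quantum ($\mathrm{Q}$) query complexity of total functions on $n$ bits. A tilde hides powers of $\log n$.}
\label{fig:models}
\end{figure}

\paragraph{Parity queries.}
Here the answer is immediate. The Bernstein--Vazirani algorithm~\cite{BV} recovers the whole input from one query to a superposition of all $2^n$ parities. Thus every function has quantum complexity at most $1$, while a deterministic algorithm may need $n$ queries.

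\paragraph{AND queries.}
An AND query asks whether a set of coordinates contains a zero, so it is a \emph{group test} in which the zeros are the defective items. We write $\Dand(f)$, $\Rand(f)$ and $\Qand(f)$ for the deterministic, randomized and quantum complexities of $f$ in this model. All our results hold for OR queries as well, by negating the input.

The classical model is well understood. Knop, Lovett, McGuire and Yuan~\cite{KLMY} characterized $\Dand(f)$, up to a polynomial and a factor of $\log n$, by the logarithm of the number of monomials of $f$. Chattopadhyay, Dahiya, Mande, Radhakrishnan and Sanyal~\cite{CDMRS} proved that $\Dand(f) = \widetilde O(\Rand(f)^3)$, answering a question from~\cite{KLMYsurvey}. Another proof of a polynomial relation, through approximate sparsity, appears in~\cite{CDL}.

The quantum model was studied by Ambainis and Montanaro~\cite{AM}, and it is known to be strong. Belovs~\cite{Belovs} showed that $O(\sqrt{k})$ queries suffice to find all the zeros of an input that has at most $k$ of them. In particular, \emph{every} function satisfies $\Qand(f) = O(\sqrt n)$. Further speedups, for learning hidden graphs, appear in~\cite{MS}. To our knowledge, no polynomial limit on the speedup for total functions was known.

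The closest result is due to Bhattacharya, Byramji, Chattopadhyay, Dahiya and Lovett~\cite{BBCDL}. They proved that the quantum and deterministic \emph{communication} complexities of $f_\land(x,y) = f(x \land y)$ are polynomially related, up to powers of $\log n$. This does not settle the query problem. A classical AND query costs two bits of communication. A quantum query may involve all $2^n$ sets at once, and its standard simulation~\cite{BCW} sends $\Theta(n)$ qubits. We will see that no simulation with polylogarithmic overhead exists.

\subsection{Main results}

The \emph{sparsity} of $f : \bool^n \to \bool$, denoted $\spar(f)$, is the number of monomials in the real multilinear polynomial that computes it. Our main technical result is that few quantum AND queries can only compute sparse functions.

\begin{restatable}{theorem}{sparsitythm}\label{thm:sparsity}
Let $f : \bool^n \to \bool$ be non-constant, and let $T = \Qand(f)$. Then
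\[
\log \spar(f) = O(T^6 \log^6 n).
\]
\end{restatable}

Its main application is the analog of the theorem of Beals et al.\ for AND queries.

\begin{restatable}[Quantum versus classical AND queries]{theorem}{mainthm}\label{thm:main}
Every function $f : \bool^n \to \bool$ satisfies
\[
\Dand(f) = O\left(\Qand(f)^8 \cdot \log^7 n\right).
\]
\end{restatable}

Some dependence on $n$ is necessary (Example~\ref{ex:threshold}). The theorem also holds for functions with an arbitrary range (Section~\ref{sec:range}).

We complement these bounds with two separations. The first shows that a very simple function already has a quartic speedup over randomized algorithms.

\begin{restatable}{theorem}{pairsthm}\label{thm:pairs}
The function $g_m(x) = \bigwedge_{i=1}^m (x_{2i-1} \lor x_{2i})$ has $\Qand(g_m) = O(m^{1/4})$ and $\Rand(g_m) = \Omega(m)$.
\end{restatable}

The function $(g_m)_\land$ contains set disjointness on $m$ bits, so its quantum communication complexity is $\Omega(\sqrt m)$~\cite{Razborov03}. Thus quantum AND queries can be polynomially more efficient than quantum communication. The second separation shows that the quartic bound for ordinary queries does not extend to our model.

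\begin{restatable}{theorem}{separationthm}\label{thm:separation}
There are total functions $F$ on $n$ bits, for infinitely many $n$, with $\Dand(F) = n^{\Omega(1)}$ and
\[
\Dand(F) = \widetilde\Omega\left(\Qand(F)^{14/3}\right).
\]
\end{restatable}

We do not determine the exact exponent. We also leave open the case of \emph{wildcard} queries, which are conjunctions of possibly negated bits. In Section~\ref{sec:wildcards} we show that a version of Theorem~\ref{thm:main} for them would imply a polynomial Arthur--Merlin communication lower bound for inner product.

\subsection{Proof overview}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:sparsity} by the greedy construction of~\cite{KLMY}, with the required fractional hitting set supplied by the quantum algorithm. So we focus on Theorem~\ref{thm:sparsity}, and ignore powers of $\log n$.

Suppose that $f$ has sparsity $2^k$. It is shown in~\cite{BBCDL} that there is then a set $V$ of about $k$ variables with the following property: for every $\sigma \subseteq V$, we can set $V \setminus \sigma$ to zero and fix the variables outside $V$ so that the function left on $\sigma$ has full degree. By Huang's theorem~\cite{Huang}, this function needs $\sqrt{|\sigma|}$ ordinary quantum queries. But it may be just the AND of the variables in $\sigma$, which an algorithm that knows $\sigma$ computes with one query. So we choose $\sigma$ at random, and must show that the algorithm cannot find a large subset of it.

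The difficulty is that the variables outside $V$ depend on $\sigma$, and they may encode it in a form that quantum queries decode quickly. For arbitrary encodings, ruling this out is tied to the Arthur--Merlin problem mentioned above. We avoid the problem in three steps.
\begin{enumerate}
\item Since $f$ is total, we may choose the encoding. We show that it can be chosen with only about $k$ zeros (Lemma~\ref{lem:restrictions}).
\item On inputs with about $k$ zeros, every AND query is close to a polynomial of degree about $\sqrt k$. Hence the states of a $T$-query algorithm are close to a space of dimension $2^j$, where $j \approx T\sqrt k$ (Lemma~\ref{lem:dimension}).
\item A state in such a space rarely has weight on a query that contains more than about $j$ elements of $\sigma$ and avoids $V \setminus \sigma$. Any other query makes only about $\sqrt j$ times the progress of an ordinary one. This gives $T \sqrt j \gtrsim \sqrt k$ (Lemma~\ref{lem:adversary}).
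\end{enumerate}
Together these give $T^3 \sqrt k \gtrsim k$, that is, $k \lesssim T^6$.

\section{Preliminaries}

Throughout, $n \ge 2$ and logarithms are in base $2$. We identify an input $x \in \bool^n$ with its \emph{set of zeros} $X = \{i : x_i = 0\}$, and write $f(X)$ for $f(x)$. For $S \subseteq [n]$ let $x_S = \prod_{i \in S} x_i$, so that $x_S = 1$ exactly when $S \cap X = \emptyset$. If $f(x) = \sum_S c_S x_S$, then the sets $S$ with $c_S \ne 0$ are the \emph{monomials} of $f$. Fixing variables to constants increases neither the number of monomials nor the number of non-empty monomials.

\subsection{Quantum AND-decision trees}

A quantum AND-decision tree is an ordinary quantum query algorithm for the string $(x_S)_{S \subseteq [n]}$. It acts on a finite-dimensional space with basis $|S,b,a\rangle$, where $S \subseteq [n]$, $b \in \bool$, and $a$ labels the workspace. The oracle is
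\[
O_x |S,b,a\rangle = (-1)^{b \cdot x_S} |S,b,a\rangle .
\]
A $T$-query algorithm starts in a fixed unit vector $\psi_x^0$ and moves to $\psi_x^{t} = U_t O_x \psi_x^{t-1}$ for $t = 1,\dots,T$, where the $U_t$ are fixed unitaries. It then measures $\psi_x^T$, and must output $f(x)$ with probability at least $2/3$. We denote by $P_S$ the projection onto the basis states whose first register is $S$.

Clearly $\Qand(f) \le n$, and $\Qand$ does not increase under restrictions. If $f(x) \ne f(y)$, then the final states have trace distance at least $1/3$, and hence
\begin{equation}\label{eq:final}
|\ip{\psi_x^T}{\psi_y^T}| \le \sqrt 8/3 \le 17/18, \qquad \|\psi_x^T - \psi_y^T\| \ge 1/3 .
\end{equation}

\subsection{Known results}

A family of sets \emph{shatters} $V$ if every subset of $V$ has the form $S \cap V$ for some $S$ in the family.

\begin{theorem}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{thm:sauer}
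A family of subsets of $[n]$ that shatters no set of size $k+1$ has at most $\sum_{i \le k} \binom{n}{i} \le (n+1)^k$ members.
\end{theorem}

The \emph{sensitivity graph} of a boolean function consists of the edges of the cube whose endpoints have different values. We use Huang's theorem in the spectral form given in~\cite{ABKRT}.

\begin{theorem}[\cite{Huang,ABKRT}]\label{thm:huang}
The adjacency matrix of the sensitivity graph of a boolean function $h$ has largest eigenvalue at least $\sqrt{\deg(h)}$.
\end{theorem}

For upper bounds we use the dual of the general adversary bound.

\begin{theorem}[\cite{Reichardt,LMRSS}]\label{thm:dual}
Let $I$ be a finite set, $\mathcal D \subseteq \bool^I$ and $G : \mathcal D \to \bool$. Suppose that there are vectors $u_{z,i}$ in a real Hilbert space, for $z \in \mathcal D$ and $i \in I$, such that $\sum_i \|u_{z,i}\|^2 \le A$ for all $z$, and
\[
\sum_{i : z_i \ne z'_i} \ip{u_{z,i}}{u_{z',i}} = 1 \qquad \text{whenever } G(z) \ne G(z').
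\]
Then $G$ has a bounded-error quantum algorithm with $O(A)$ ordinary queries.
\end{theorem}

\subsection{Two examples}

The first example shows that $n$ must appear in Theorems~\ref{thm:sparsity} and~\ref{thm:main}.

\begin{example}[At most one zero~\cite{KLMY}]\label{ex:threshold}
Let $f(X) = 1$ if and only if $|X| \le 1$. Splitting $[n]$ at random and testing both parts shows that $\Rand(f) = O(1)$. However, $\spar(f) = n+1$, and an AND-decision tree of depth $d$ computes a function of sparsity at most $3^d$. So $\Dand(f) = \Omega(\log n)$.
\end{example}

The second is worth keeping in mind during the proof.

\begin{example}[Pairs]
The function $g_m$ has sparsity $3^m$. Let $V$ contain one variable from each pair, and let $\sigma \subseteq V$. Set to zero the variables of $V \setminus \sigma$ and the partners of the variables of $\sigma$, and set the remaining variables outside $V$ to one. The resulting function is $x_\sigma$. It has full degree, but it is a single AND query. Its hardness comes only from the fact that $\sigma$ is unknown.
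\end{example}

\section{Proof of Theorem~\ref{thm:sparsity}}

We restate the theorem for convenience.

\sparsitythm*

The proof has three parts. We first state them and derive the theorem, and then prove each in its own subsection. The following notation is used throughout. Given $V \subseteq [n]$, and a set $Y_\sigma \subseteq [n] \setminus V$ for each $\sigma \subseteq V$, let
\[
X_{\sigma,Z} = Y_\sigma \cup (V \setminus \sigma) \cup Z, \qquad h_\sigma(Z) = f(X_{\sigma,Z}) \qquad (Z \subseteq \sigma).
\]
Thus $h_\sigma$ is a restriction of $f$ with free variables $\sigma$. We call $(V, (Y_\sigma))$ a \emph{full-degree family} for $f$ if $\deg(h_\sigma) = |\sigma|$ for every non-empty $\sigma \subseteq V$.

The first lemma finds such a family. Without the bound on $|Y_\sigma|$, it is the semi-adaptive restriction tree of~\cite{BBCDL}.

\begin{restatable}{lemma}{lemrestrictions}\label{lem:restrictions}
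A function $f$ of sparsity $r \ge 1$ has a full-degree family with $|V| \ge \log r / \log(n+1)$ and $|Y_\sigma| \le \log r$ for all $\sigma \subseteq V$.
\end{restatable}

The second lemma holds for every algorithm, whatever it computes.

\begin{restatable}{lemma}{lemdimension}\label{lem:dimension}
Consider a quantum AND-decision tree with $1 \le T \le n$ queries, and let $w \ge 1$. For each $t \le T$ there is a subspace of dimension $2^{O(T \sqrt w \log^2 n)}$ that is within distance $1/n$ of $\psi^t_X$ for all $X$ with $|X| \le w$.
\end{restatable}

The third lemma turns small dimension into a lower bound.

\begin{restatable}{lemma}{lemadversary}\label{lem:adversary}
Let $(V,(Y_\sigma))$ be a full-degree family for $f$, and consider a $T$-query quantum AND-decision tree for $f$. Suppose that for each $t \le T$ there is a subspace of dimension at most $\Delta$, where $\Delta \ge 1$, that is within distance $1/n$ of $\psi^t_X$ for all the inputs $X = X_{\sigma,Z}$. Then $|V| = O(T^2 \log(n\Delta))$.
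\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:sparsity}]
We have $1 \le T \le n$, and we may assume that $r = \spar(f) \ge 2$. Take the family given by Lemma~\ref{lem:restrictions}, and let $k = |V| \ge 1$. Every input $X_{\sigma,Z}$ has at most
\[
w = k + \log r \le 2k \log(n+1)
\]
zeros. By Lemma~\ref{lem:dimension}, the hypothesis of Lemma~\ref{lem:adversary} holds with $\log(n\Delta) = O(T \sqrt k \log^{5/2} n)$. Therefore $k = O(T^3 \sqrt k \log^{5/2} n)$, which gives $k = O(T^6 \log^5 n)$. Finally, $\log r \le k \log(n+1)$.
\end{proof}

\subsection{Hard restrictions with few zeros}

\lemrestrictions*

We need a folklore fact about sparse polynomials.

\begin{claim}\label{claim:nonzero}
A nonzero multilinear polynomial with at most $r$ monomials is nonzero at some boolean input with at most $\log r$ zeros.
\end{claim}

\begin{proof}
Among the inputs where the polynomial is nonzero, take one whose set of zeros $Y$ is minimal. Set all variables outside $Y$ to $1$. The restricted polynomial vanishes on $\bool^Y$ except at the all-zero point, so it is a nonzero multiple of $\prod_{i \in Y} (1 - x_i)$. This has $2^{|Y|}$ monomials, and hence $2^{|Y|} \le r$.
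\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restrictions}]
Let $V$ be a largest set shattered by the monomials of $f$. By Theorem~\ref{thm:sauer}, $r \le (n+1)^{|V|}$. Group the monomials by their intersection with $V$:
\[
f(x) = \sum_{\tau \subseteq V} x_\tau \cdot f_\tau(x),
\]
where each $f_\tau$ is a multilinear polynomial in the variables outside $V$. Each $f_\tau$ has at most $r$ monomials, and it is nonzero because $V$ is shattered. For each $\sigma \subseteq V$, Claim~\ref{claim:nonzero} gives $Y_\sigma \subseteq [n] \setminus V$ with $|Y_\sigma| \le \log r$ and $f_\sigma(Y_\sigma) \ne 0$. Setting $V \setminus \sigma$ to zero removes the terms with $\tau \not\subseteq \sigma$, so
\[
h_\sigma = \sum_{\tau \subseteq \sigma} f_\tau(Y_\sigma) \cdot x_\tau .
\]
The coefficient of $x_\sigma$ is nonzero, as required.
\end{proof}

\subsection{Small dimension from few zeros}

\lemdimension*

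For ordinary queries, the polynomial method~\cite{BBCMW} bounds the dimension spanned by the states of an algorithm; see also~\cite{FGGS}. We reduce to this situation with the Chebyshev approximation of AND~\cite{NS}.

\begin{proof}
Let $\varepsilon = 1/(4nT)$ and $d = \lceil \sqrt w \log(2/\varepsilon) \rceil = O(\sqrt w \log n)$. Let $C_d$ be the Chebyshev polynomial of degree $d$, and define
\[
q(s) = \frac{C_d(1 + (1-s)/w)}{C_d(1 + 1/w)} .
\]
Recall that $|C_d| \le 1$ on $[-1,1]$, and that $C_d(y) \ge \frac12 (y + \sqrt{y^2-1})^d$ for $y \ge 1$. The denominator is thus at least $\frac12 (1 + 1/\sqrt w)^d \ge \frac12 \cdot 2^{d/\sqrt w} \ge 1/\varepsilon$. So $q(0) = 1$, and $|q(s)| \le \varepsilon$ for $1 \le s \le w$.

The oracle $O_x$ multiplies $|S,b,a\rangle$ by $1 - 2b\,x_S$. Let $\widetilde O_x$ be the operator that multiplies it instead by
\[
1 - 2b \cdot q\Big(\sum_{i \in S} (1 - x_i)\Big).
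\]
If $|X| \le w$ then $\|\widetilde O_x - O_x\| \le 2\varepsilon$. Let $\widetilde\psi_x^t$ be the vector obtained by running the algorithm with $\widetilde O_x$ in place of $O_x$. For such inputs,
\[
\|\widetilde\psi_x^t - \psi_x^t\| \le (1 + 2\varepsilon)^T - 1 \le 4\varepsilon T = 1/n .
\]
The entries of $\widetilde O_x$ are polynomials of degree at most $d$ in $x$. Hence on $\bool^n$ we can write $\widetilde\psi_x^t = \sum_{|R| \le Td} x_R \, \xi_R$, with vectors $\xi_R$ that do not depend on $x$. Their span has dimension at most $(n+1)^{Td} = 2^{O(T\sqrt w \log^2 n)}$.
\end{proof}

\subsection{A lower bound from small dimension}

\lemadversary*

Let $k = |V|$, which we may assume is positive, and let $j = \log(n\Delta) \ge 1$. Write $\psi^t_{\sigma,Z}$ for the state on input $X_{\sigma,Z}$. All expectations are over a uniformly random $\sigma \subseteq V$.

Call a query $S$ \emph{wide for $\sigma$} if $S \cap V \subseteq \sigma$ and $|S \cap V| > j$. Let $\Pi_\sigma$ be the sum of the projections $P_S$ over these queries. We first show that wide queries have little weight.

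\begin{claim}\label{claim:wide}
For every $t \le T$ we have $\E_\sigma \max_{Z \subseteq \sigma} \|\Pi_\sigma \psi^t_{\sigma,Z}\|^2 \le 4/n$.
\end{claim}

\begin{proof}
Let $H$ be the orthogonal projection onto the subspace given for time $t$. It does not depend on $\sigma$. For $\psi = \psi^t_{\sigma,Z}$ we have $\|\psi - H\psi\| \le 1/n$, and so
\[
\|\Pi_\sigma \psi\|^2 \le 2/n^2 + 2\|\Pi_\sigma H\|^2 \le 2/n^2 + 2\,\Tr(\Pi_\sigma H).
\]
The right-hand side does not depend on $Z$. A fixed query is wide for $\sigma$ with probability at most $2^{-j}$, so $\E_\sigma \Pi_\sigma \preceq 2^{-j} I$. Hence $\E_\sigma \Tr(\Pi_\sigma H) \le 2^{-j}\Delta = 1/n$.
\end{proof}

Next we bound the effect of a single query. Let $A_\sigma$ be the adjacency matrix of the sensitivity graph of $h_\sigma$. Let $A_{\sigma,S}$ be the adjacency matrix of the subgraph formed by those edges whose endpoints give different answers to the query $S$.

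\begin{claim}\label{claim:stars}
If $S \cap V \not\subseteq \sigma$ then $A_{\sigma,S} = 0$. In any case, $\|A_{\sigma,S}\| \le \sqrt{|S \cap V|}$.
\end{claim}

\begin{proof}
If $S$ meets $V \setminus \sigma$, then the answer is $0$ on every $X_{\sigma,Z}$. In general, an edge of the subgraph joins a set $Z$ with $S \cap X_{\sigma,Z} = \emptyset$ to $Z \cup \{i\}$, for some $i \in S \cap \sigma$. The larger endpoint contains exactly one element of $S$, so it lies on only one such edge. The subgraph is therefore a disjoint union of stars with at most $|S \cap V|$ leaves each. A star with $\ell$ leaves has norm $\sqrt\ell$.
\end{proof}

We now apply the spectral adversary method~\cite{BSS} to the sensitivity graphs, as in~\cite{ABKRT}, and average over $\sigma$.

\begin{proof}[Proof of Lemma~\ref{lem:adversary}]
Let $\lambda_\sigma$ be the largest eigenvalue of $A_\sigma$, and let $v_\sigma$ be a corresponding unit eigenvector with nonnegative entries. Define the real number
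\[
W_t = \E_\sigma \sum_{Z,Z' \subseteq \sigma} A_\sigma(Z,Z') \, v_\sigma(Z) \, v_\sigma(Z') \, \ip{\psi^t_{\sigma,Z}}{\psi^t_{\sigma,Z'}} .
\]
Initially all the states are equal, so Theorem~\ref{thm:huang} gives
\[
W_0 = \E_\sigma \lambda_\sigma \ge \E_\sigma \sqrt{|\sigma|} \ge \E_\sigma |\sigma|/\sqrt k = \sqrt k/2 .
\]
The endpoints of an edge have different values of $f$, so $W_T \le \frac{17}{18} W_0$ by~\eqref{eq:final}. Thus
\begin{equation}\label{eq:total}
W_0 - W_T \ge \sqrt k/36 .
\end{equation}

Consider one step. For inputs $x,y$, the unitary $U_{t+1}$ preserves inner products, and the oracles $O_x, O_y$ agree on the range of $P_S$ when $x_S = y_S$. Hence
\[
\left| \ip{\psi^{t+1}_x}{\psi^{t+1}_y} - \ip{\psi^t_x}{\psi^t_y} \right| \le 2 \sum_{S : x_S \ne y_S} \|P_S \psi_x^t\| \cdot \|P_S \psi_y^t\| .
\]
Define vectors $a_{\sigma,S}$ by $a_{\sigma,S}(Z) = v_\sigma(Z) \|P_S \psi^t_{\sigma,Z}\|$. Then
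\[
|W_{t+1} - W_t| \le 2\, \E_\sigma \sum_S a_{\sigma,S}^\top A_{\sigma,S} \, a_{\sigma,S}
\le 2\, \E_\sigma \sum_Z v_\sigma(Z)^2 \sum_S \|A_{\sigma,S}\| \cdot \|P_S \psi^t_{\sigma,Z}\|^2 .
\]
By Claim~\ref{claim:stars}, $\|A_{\sigma,S}\|$ is at most $\sqrt k$ if $S$ is wide for $\sigma$, and at most $\sqrt j$ otherwise. So the sum over $S$ is at most $\sqrt j + \sqrt k \, \|\Pi_\sigma \psi^t_{\sigma,Z}\|^2$. By Claim~\ref{claim:wide} and $k \le n$,
\[
|W_{t+1} - W_t| \le 2\sqrt j + 8\sqrt k/n \le 10 \sqrt j .
\]
Comparing with~\eqref{eq:total} gives $\sqrt k \le 360\, T \sqrt j$.
\end{proof}

\section{Corollaries in query and communication complexity}

\subsection{Deterministic AND-decision trees}

It is shown in~\cite{KLMY} that a sparse function has a shallow AND-decision tree if, in each of its restrictions, the monomials have a small fractional hitting set. We obtain such a hitting set from the hybrid argument~\cite{BBBV}, and then repeat their construction for completeness.

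\begin{lemma}\label{lem:heavy}
Let $f$ be non-constant with $\Qand(f) \le T$. Then some variable belongs to at least a $1/(36T^2)$ fraction of the non-empty monomials of $f$.
\end{lemma}

\begin{proof}
Run a $T$-query algorithm on $x = 0^n$. Assign each non-empty query to its least element, and let
\[
p_i = \frac1T \sum_{t=0}^{T-1} \ \sum_{S \ne \emptyset :\, \min S = i} \|P_S \psi_x^t\|^2 .
\]
Note that $\sum_i p_i \le 1$. Let $B$ be a minimal non-empty monomial, and let $y$ be the input that is $1$ exactly on $B$. Then $f(y) = c_\emptyset + c_B \ne f(x)$. The oracles $O_x$ and $O_y$ differ only on the non-empty queries $S \subseteq B$. By~\eqref{eq:final} and the Cauchy--Schwarz inequality,
\[
\frac13 \le \|\psi_y^T - \psi_x^T\| \le \sum_{t=0}^{T-1} \|(O_y - O_x)\psi_x^t\|
\le 2 \sum_{t=0}^{T-1} \Big( \sum_{\emptyset \ne S \subseteq B} \|P_S \psi_x^t\|^2 \Big)^{1/2}
\le 2T \Big( \sum_{i \in B} p_i \Big)^{1/2}.
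\]
So $\sum_{i \in B} p_i \ge 1/(36T^2)$. The same holds for every non-empty monomial, since it contains a minimal one. The lemma follows by averaging over the monomials.
\end{proof}

\mainthm*

\begin{proof}
We may assume that $f$ is non-constant. Let $T = \Qand(f)$ and $r = \spar(f)$. Build an ordinary decision tree as follows: while the current restriction of $f$ is non-constant, query the variable that Lemma~\ref{lem:heavy} gives for it. An answer $0$ removes at least a $1/(36T^2)$ fraction of the non-empty monomials, and an answer $1$ does not increase their number. Hence every path contains at most $36T^2 \ln r + 1$ answers $0$.

We simulate this tree as in~\cite{LM}. From the current node, consider the path that follows the answers $1$ down to a leaf. It queries at most $n$ variables. A binary search with $\lceil \log(n+1) \rceil$ AND queries finds the first zero among them, or shows that there is none. Therefore
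\[
\Dand(f) \le (36T^2 \ln r + 2) \lceil \log(n+1) \rceil ,
\]
which is $O(T^8 \log^7 n)$ by Theorem~\ref{thm:sparsity}.
\end{proof}

\subsection{Functions with an arbitrary range}\label{sec:range}

The number of possible outputs plays no role in the argument.

\begin{corollary}
Every $f : \bool^n \to \Sigma$ satisfies $\Dand(f) = O(\Qand(f)^8 \log^7 n)$, where the constant does not depend on the finite set $\Sigma$.
\end{corollary}

\begin{proof}
Identify $\Sigma$ with the standard basis of $\R^\Sigma$, so that $f$ is a polynomial with vector coefficients, and let $r$ be its number of monomials. In the proof of Lemma~\ref{lem:restrictions}, apply Claim~\ref{claim:nonzero} to a nonzero coordinate of $f_\sigma$. The same coordinate of $h_\sigma$ is a boolean function of degree $|\sigma|$. Use its sensitivity graph in the proof of Lemma~\ref{lem:adversary}; its edges still join inputs with different values of $f$. Inequality~\eqref{eq:final} and all the remaining steps are unchanged.
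\end{proof}

\subsection{Communication}

Let $\Dcc$ and $\Qcc$ denote deterministic and bounded-error quantum communication complexity. Although a quantum AND query has no cheap simulation by a protocol, the two models are equivalent for total functions, up to polynomial losses.

\begin{corollary}
For every $f : \bool^n \to \bool$, each of $\Qand(f)$, $\Dand(f)$, $\Qcc(f_\land)$ and $\Dcc(f_\land)$ is bounded by a fixed polynomial in $\log n$ and any one of the others.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} relates $\Qand(f)$ and $\Dand(f)$. Simulating queries gives $\Dcc(f_\land) \le 2\Dand(f)$, and~\cite{KLMY} proves that $\Dand(f) = O(\Dcc(f_\land)^3 \log n)$. Finally, $\Qcc \le \Dcc$, and~\cite{BBCDL} proves that $\Dcc(f_\land) = O(\Qcc(f_\land)^7 \log^2 n)$.
\end{proof}

\section{Separations}

\subsection{A quartic speedup}

\pairsthm*

Call a pair \emph{full} if both of its bits are zero, so that $g_m$ detects whether there is a full pair. The upper bound builds on Belovs's adversary solution for group testing~\cite{Belovs}, which is an integral over a sampling rate. We stop that integral early, and cover the remainder with one extra term that uses the full pair.

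\begin{proof}
For the lower bound, give Alice the odd bits and Bob the even bits. Computing $g_m$ is then set disjointness on $m$ bits, and an AND query costs two bits of communication. So $\Rand(g_m) = \Omega(m)$ by~\cite{KS,Razborov92}.

For the upper bound, associate with each pair three \emph{features}: the pair itself and its two singletons. Number the features $1,\dots,N$, where $N = 3m$. In this proof we describe an input by the set $X \subseteq [N]$ of features that contain a zero. For any $S \subseteq [N]$, one AND query tells whether $S \cap X = \emptyset$. We apply Theorem~\ref{thm:dual} to the string of these answers.

For $0 < q < 1$ and $i \in X$, define unit vectors indexed by the sets $S \subseteq [N]$:
\[
\alpha_X^q(S) = \mathbf 1[S \cap X = \emptyset] \sqrt{q^{|S|} (1-q)^{N - |X| - |S|}}, \qquad
\beta_{X,i}^q(S) = \mathbf 1[i \in S] \cdot \alpha_X^q(S \setminus \{i\}).
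\]
The vector $\beta^q_{X,i}$ is supported on the sets with $S \cap X = \{i\}$. Hence $\beta_X^q = \sum_{i \in X} \beta_{X,i}^q$ has squared norm $|X| \le N$. Let $X,Y$ be two inputs, and let $\delta$ be the size of their symmetric difference. Summing over the subsets of $[N] \setminus (X \cup Y)$ gives $\ip{\alpha_X^q}{\alpha_Y^q} = (1-q)^{\delta/2}$. Adding an element outside $X$ to $S$ multiplies $\alpha_X^q(S)$ by $\sqrt{q/(1-q)}$, so for $i \in Y$,
\begin{equation}\label{eq:overlap}
\ip{\alpha_X^q}{\beta_{Y,i}^q} = \mathbf 1[i \notin X] \cdot \sqrt{\tfrac{q}{1-q}} \cdot (1-q)^{\delta/2}.
\end{equation}

Let $p = N^{-1/2}$ and $\kappa = ((1-p)/p)^{1/4}$. Let $\mu$ be the measure on $(0,p)$ with density $1/(2\sqrt{q(1-q)})$. Its total mass is $\arcsin\sqrt p \le \frac\pi2 \sqrt p$. We work in $L^2(\mu) \oplus L^2(\mu) \oplus \R$. For an input $X$ with no full pair, define
\[
u_{X,S} = \Big( q \mapsto N^{1/4} \alpha_X^q(S), \quad q \mapsto N^{-1/4} \beta_X^q(S), \quad \kappa\, \alpha_X^p(S) \Big).
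\]
For an input $Y$ with a full pair, fix one such pair. Let $a,b \in Y$ be its singleton features and $c \in Y$ its third feature, and define
\[
u_{Y,S} = \Big( q \mapsto N^{-1/4} \beta_Y^q(S), \quad q \mapsto N^{1/4} \alpha_Y^q(S), \quad \kappa\, (\beta_{Y,a}^p + \beta_{Y,b}^p - \beta_{Y,c}^p)(S) \Big).
\]
For every input, the squared norms sum to at most $\pi\sqrt{Np} + 3/\sqrt p = O(N^{1/4})$.

It remains to check the inner products. Each component of $\ip{u_{X,S}}{u_{Y,S}}$ vanishes unless $S$ meets exactly one of $X$ and $Y$, so we may sum over all $S$. By~\eqref{eq:overlap}, the first two components contribute
\[
\int_0^p \delta \sqrt{\tfrac{q}{1-q}} \, (1-q)^{\delta/2} \, d\mu(q) = \int_0^p \frac\delta2 (1-q)^{\delta/2 - 1} \, dq = 1 - (1-p)^{\delta/2}.
\]
The third contributes
\[
\big( \mathbf 1[a \notin X] + \mathbf 1[b \notin X] - \mathbf 1[c \notin X] \big) \cdot (1-p)^{\delta/2}.
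\]
Since $X$ has no full pair, at least one of $a,b$ is outside $X$. Moreover, $c$ is outside $X$ exactly when both are. The first factor is therefore $1$, and the total is $1$.
\end{proof}

\subsection{Beyond the fourth power}

We now use this algorithm inside a pointer function, in the style of~\cite{GPW,ABBLSS}.

\separationthm*

Let $t$ be a large power of $2$. The input is a table with $M = t^2$ columns and $L = t^{12}$ rows, and we set $z = t^4$. Each cell holds a pair of \emph{flag} bits and a \emph{payload}, which encodes a list of $z$ row numbers for each of the other columns. A cell is \emph{marked} if both of its flag bits are zero. Define $F = 1$ if and only if there is a column such that
\begin{enumerate}
\item it contains exactly one marked cell, and
\item for every other column, the payload of this cell lists $z$ marked cells of that column, in strictly increasing order.
\end{enumerate}
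The input length is $n = t^{\Theta(1)}$, so the theorem follows from the next two claims.

\begin{claim}
$\Dand(F) \ge M(L - z) \ge t^{14}/2$.
\end{claim}

\begin{proof}
We describe an adversary that fixes whole cells. A query that involves only fixed cells is answered truthfully. Otherwise, the adversary picks a queried bit in an unfixed cell. It fixes this cell so that the chosen bit is zero and the cell is unmarked, which is always possible, and answers $0$. When a column reaches $L - z$ unmarked cells, the adversary \emph{closes} it by fixing its remaining $z$ cells as marked.

After fewer than $M(L-z)$ queries, some column is still open. Every open column has more than $z$ unfixed cells and no marked cell. If we mark all the unfixed cells, then every column has at least $z \ge 2$ marked cells, and $F = 0$. Alternatively, choose one open column and mark all the unfixed cells in the other columns. In the chosen column, mark a single unfixed cell, give it a correct payload, and leave the others unmarked. Then $F = 1$. So the value of $F$ is not yet determined.
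\end{proof}

\begin{claim}
$\Qand(F) = \widetilde O(t^3)$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:pairs}, we can test whether any $m$ given cells include a marked one with $O(m^{1/4})$ queries. With $O(\log t)$ repetitions the error of the test is an arbitrarily small inverse power of $t$, and it can be used inside Grover search~\cite{Grover,BCW}. The algorithm has three steps, and it rejects if any of them fails.
\begin{enumerate}
\item Sample $\lceil (L/z) \ln(10M) \rceil$ rows independently and uniformly. Use Grover search to find a column with no marked cell in these rows. This costs $\widetilde O(\sqrt M (L/z)^{1/4}) = \widetilde O(t^3)$ queries.
\item Find a marked cell in this column by binary search, and check that there is no other. This costs $\widetilde O(L^{1/4}) = \widetilde O(t^3)$ queries.
\item Use Grover search to check that no entry of its payload is out of order or points to an unmarked cell. Checking one entry takes $O(\log t)$ single-bit queries, so this costs $\widetilde O(\sqrt{Mz}) = \widetilde O(t^3)$ queries.
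\end{enumerate}
The last two steps verify the definition of $F$, so an input with $F = 0$ is rejected with high probability. Suppose that $F = 1$. With probability at least $9/10$, the sample hits a marked cell in each of the $M-1$ columns that have at least $z$ of them. It hits the marked cell of the remaining column with probability $O(\log t / z)$. So with probability $9/10 - o(1)$ the first step finds the right column, and the algorithm accepts.
\end{proof}

\section{Discussion}

\subsection{The exponent}

Up to powers of $\log n$, the best exponent in Theorem~\ref{thm:main} lies between $14/3$ and $8$. The best exponent in Theorem~\ref{thm:sparsity} lies between $4$ and $6$, since $\spar(g_m) = 3^m$. The source of the second gap is Lemma~\ref{lem:dimension}, which allows the algorithm to learn about $T\sqrt k$ bits about $\sigma$. If a full-degree family could always be chosen so that it learns only about $T^2$ bits, as in group testing, then Lemma~\ref{lem:adversary} would suggest the following tight bound.

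\begin{conjecture}
Every non-constant $f : \bool^n \to \bool$ satisfies $\log \spar(f) \le \Qand(f)^4 \cdot \poly(\log n)$.
\end{conjecture}

This would lower the exponent in Theorem~\ref{thm:main} to $6$.

\subsection{Wildcard queries}\label{sec:wildcards}

A \emph{wildcard} query asks whether the input lies in a given subcube~\cite{AM,CMPRS}. For total functions, deterministic and randomized complexities are polynomially related in this model too, up to powers of $\log n$~\cite{CDMRS}. Our proof does not extend to it, because the hard inputs need not have few zeros. The next claim shows that this is a real obstacle.

An \emph{Arthur--Merlin protocol} of cost $c$ is a random boolean matrix whose $1$-entries form a union of at most $2^c$ rectangles, and which is correct on each entry with probability at least $2/3$. Proving explicit lower bounds in this model is a long-standing challenge~\cite{BFS,GPWam}.

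\begin{claim}
Suppose that inner product modulo $2$ on $m \ge 3$ bits has an Arthur--Merlin protocol of cost $c \ge 1$. Then there is a total function on $n = 2^{O(c)}$ bits that can be computed with two quantum wildcard queries, but needs $\Omega(m/c)$ deterministic wildcard queries.
\end{claim}

\begin{proof}
Take the majority of constantly many independent copies of the protocol, and fix the randomness. This gives a union of $n = 2^{O(c)}$ rectangles $A_i \times B_i$ that agrees with inner product on $99\%$ of the pairs $(a,s)$. Let $x(s) \in \bool^n$ have zeros $\{i : s \in B_i\}$. Then $(a,s)$ lies in the union exactly when the AND query $\{i : a \in A_i\}$ to $x(s)$ returns $0$.

For at least half of the strings $s$, the union is correct for at least $98\%$ of the strings $a$. For such $s$, the Bernstein--Vazirani algorithm makes one query to $x(s)$ and outputs $s$ with probability at least $0.96^2 > 0.9$. In particular, these inputs $x(s)$ are distinct. Let $\mathcal C$ consist of $2^{m-2}$ of them whose Hamming weights have the same parity, and let $f$ be the indicator of $\mathcal C$. To compute $f(x)$, decode a string $s$. Accept if $x(s) \in \mathcal C$ and a second query confirms that $x = x(s)$.

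A deterministic tree with $d$ wildcard queries gives an ordinary decision tree with at most $(n+1)^d$ leaves, by reading the literals of each query until one is false. No two points of $\mathcal C$ are adjacent, so each of them needs its own leaf. Hence $(n+1)^d \ge 2^{m-2}$.
\end{proof}

Thus a version of Theorem~\ref{thm:main} for wildcard queries would imply that inner product requires Arthur--Merlin cost $m^{\Omega(1)}$.

\begin{thebibliography}{99}
\small

\bibitem{ABKRT} S. Aaronson, S. Ben-David, R. Kothari, S. Rao, and A. Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. In \emph{STOC}, 2021.

\bibitem{ABBLSS} A. Ambainis, K. Balodis, A. Belovs, T. Lee, M. Santha, and J. Smotrovs. Separations in query complexity based on pointer functions. \emph{J. ACM}, 64(5), 2017.

\bibitem{AM} A. Ambainis and A. Montanaro. Quantum algorithms for search with wildcards and combinatorial group testing. \emph{Quantum Inf. Comput.}, 14, 2014.

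\bibitem{BFS} L. Babai, P. Frankl, and J. Simon. Complexity classes in communication complexity theory. In \emph{FOCS}, 1986.

\bibitem{BSS} H. Barnum, M. Saks, and M. Szegedy. Quantum query complexity and semi-definite programming. In \emph{CCC}, 2003.

\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 48(4), 2001.

\bibitem{Belovs} A. Belovs. Quantum algorithms for learning symmetric juntas via the adversary bound. \emph{Comput. Complexity}, 24(2), 2015.

\bibitem{BBBV} C. Bennett, E. Bernstein, G. Brassard, and U. Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.}, 26(5), 1997.

\bibitem{BV} E. Bernstein and U. Vazirani. Quantum complexity theory. \emph{SIAM J. Comput.}, 26(5), 1997.

\bibitem{BBCDL} S. K. Bhattacharya, F. Byramji, A. Chattopadhyay, Y. Dahiya, and S. Lovett. Quantum--classical equivalence for AND-functions. arXiv:2606.03249, 2026.

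\bibitem{BCW} H. Buhrman, R. Cleve, and A. Wigderson. Quantum vs.\ classical communication and computation. In \emph{STOC}, 1998.

\bibitem{CDL} A. Chattopadhyay, Y. Dahiya, and S. Lovett. Exact versus approximate representations of Boolean functions in the De Morgan basis. arXiv:2507.13963, 2025.

\bibitem{CDMRS} A. Chattopadhyay, Y. Dahiya, N. S. Mande, J. Radhakrishnan, and S. Sanyal. Randomized versus deterministic decision tree size. In \emph{STOC}, 2023.

\bibitem{CMPRS} A. Cornelissen, N. S. Mande, S. Patro, N. Raja, and S. Sanyal. Quantum search with generalized wildcards. arXiv:2511.04669, 2025.

\bibitem{FGGS} E. Farhi, J. Goldstone, S. Gutmann, and M. Sipser. Bound on the number of functions that can be distinguished with $k$ quantum queries. \emph{Phys. Rev. A}, 60(6), 1999.

\bibitem{Gavinsky} D. Gavinsky. On the quantum communication complexity of total functions. arXiv:2608.18784, 2026.

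\bibitem{GPWam} M. G\"o\"os, T. Pitassi, and T. Watson. Zero-information protocols and unambiguity in Arthur--Merlin communication. \emph{Algorithmica}, 76(3), 2016.

\bibitem{GPW} M. G\"o\"os, T. Pitassi, and T. Watson. Deterministic communication vs.\ partition number. \emph{SIAM J. Comput.}, 47(6), 2018.

\bibitem{Grover} L. Grover. A fast quantum mechanical algorithm for database search. In \emph{STOC}, 1996.

\bibitem{Huang} H. Huang. Induced subgraphs of hypercubes and a proof of the sensitivity conjecture. \emph{Ann. of Math.}, 190(3), 2019.

\bibitem{KS} B. Kalyanasundaram and G. Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 5(4), 1992.

\bibitem{KLMYsurvey} A. Knop, S. Lovett, S. McGuire, and W. Yuan. Guest column: Models of computation between decision trees and communication. \emph{SIGACT News}, 52(2), 2021.

\bibitem{KLMY} A. Knop, S. Lovett, S. McGuire, and W. Yuan. Log-rank and lifting for AND-functions. In \emph{STOC}, 2021.

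\bibitem{LMRSS} T. Lee, R. Mittal, B. Reichardt, R. \v{S}palek, and M. Szegedy. Quantum query complexity of state conversion. In \emph{FOCS}, 2011.

\bibitem{LSZ} T. Lee, M. Santha, and S. Zhang. Quantum algorithms for graph problems with cut queries. In \emph{SODA}, 2021.

\bibitem{LM} B. Loff and S. Mukhopadhyay. Lifting theorems for equality. In \emph{STACS}, 2019.

\bibitem{MS} A. Montanaro and C. Shao. Quantum algorithms for learning a hidden graph and beyond. arXiv:2011.08611, 2020.

\bibitem{NS} N. Nisan and M. Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity}, 4, 1994.

\bibitem{Razborov92} A. Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 106(2), 1992.

\bibitem{Razborov03} A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izv. Math.}, 67(1), 2003.

\bibitem{Reichardt} B. Reichardt. Reflections for quantum query algorithms. In \emph{SODA}, 2011.

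\bibitem{Sauer} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13, 1972.

\bibitem{Shelah} S. Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41, 1972.

\end{thebibliography}

\end{document}
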